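\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\op}{op}

\begin{document}

\title{Ringel self-dual hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The connected Ringel self-dual hereditary algebras over an algebraically closed field are determined. None of them is representation-infinite, and for $m\geq 3$ exactly $2^m$ orientations of $D_{2m}$ occur. This answers two questions of Cruz. More generally, a connected Ringel self-dual piecewise hereditary algebra is shown to be of Dynkin or of tubular type.
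\end{abstract}

\maketitle

\section{Introduction}

Ringel \cite{Rin91} attached to every quasi-hereditary algebra a distinguished tilting module, whose endomorphism algebra is quasi-hereditary again. Carrying out this construction twice gives back the original algebra, up to Morita equivalence. Some of the central examples in Lie theory are reproduced after just one step, among them the regular integral blocks of category $\mathcal O$ \cite{Soe98} and the Schur algebras $S(n,r)$ with $n\geq r$ \cite{Don93}. Such algebras are called Ringel self-dual. Deciding whether a given algebra has this property is a difficult problem in general, see \cite{BCKK26}.

A hereditary algebra is quasi-hereditary for every order on its simple modules \cite{DR89}, so it usually carries many quasi-hereditary structures \cite{FKR22}. Cruz \cite{Cru26} has used Auslander--Reiten theory to study when one of these is Ringel self-dual. He leaves two questions open \cite[Section 4.3]{Cru26}. What happens in infinite representation type? And how many orientations of $D_{2m}$ admit a Ringel self-dual structure?

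In this article both questions are answered. The first step, Theorem \ref{piecewise}, shows that no connected quasi-hereditary algebra in the derived equivalence class of a representation-infinite hereditary algebra is Ringel self-dual. In fact, only Dynkin and tubular types can occur among piecewise hereditary algebras. The second step, Lemma \ref{reduction}, turns Ringel self-duality of a Dynkin quiver into triangularity of an explicit matrix. The main result, Theorem \ref{main}, then lists all connected Ringel self-dual path algebras and shows that the self-dual structure is unique. For $m\geq 3$, the list contains $2^m$ of the $2^{2m-1}$ orientations of $D_{2m}$, and these give $3\cdot 2^{m-2}$ non-isomorphic algebras. For $D_4$ the numbers are $6$ and $2$.

That Ringel duality squares to Serre duality is well known, see \cite{MS08,Kra13}. The approach to Dynkin quivers through their Auslander--Reiten quivers is that of \cite{Cru26}. Types $A$ and $E$ are included to make the list complete and the proofs self-contained, and no priority is claimed for them.
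\bigskip

{\em Notation.}
Algebras are finite dimensional over an algebraically closed field $\Bbbk$. We write $\modu A$ for the finite dimensional left $A$-modules, $\Db(A)$ for their bounded derived category and $D$ for the $\Bbbk$-dual. The simple, indecomposable projective and indecomposable injective modules are $L(i)$, $P(i)$ and $I(i)$. If $A$ has finite global dimension, $\nu$ is the Serre functor of $\Db(A)$ and $\tau=\nu[-1]$. Thus $\nu A\cong DA$. Equivalences are $\Bbbk$-linear, and those of derived categories are triangle functors.

\section{Square roots of the Serre functor}

This section restates Ringel self-duality in the derived category and deduces restrictions on the derived equivalence class. Let $A$ be quasi-hereditary for a total order on $\{1,\dots,n\}$, with standard modules $\Delta(i)$ and costandard modules $\nabla(i)$. As usual, $\mathcal F(\Delta)$ and $\mathcal F(\nabla)$ consist of the modules filtered by them. Two orders define the same \emphbf{quasi-hereditary structure} if they have the same standard modules.

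\begin{thm}[\cite{Rin91}]\label{ringel}
There is a basic tilting module $T=T(1)\oplus\dots\oplus T(n)$, the characteristic tilting module, with the following properties.
\begin{enumerate}[(i)]
\item $\mathcal F(\Delta)=\{M\mid \Ext^{j}_A(M,T)=0\text{ for all }j>0\}$, and $\add T=\mathcal F(\Delta)\cap\mathcal F(\nabla)$ is the class of $\Ext$-injective objects of $\mathcal F(\Delta)$.
\item $[T(i):L(i)]=1$, and $[T(i):L(j)]=0$ for $j>i$.
\item The Ringel dual $R=\End_A(T)^{\op}$ is quasi-hereditary for the opposite order. Its standard modules are the $\Hom_A(T,\nabla(i))$, and its characteristic tilting module $T_R$ satisfies $\add T_R=\add\Hom_A(T,DA)$.
\end{enumerate}
\end{thm}

The classes of the $\Delta(i)$ in the Grothendieck group are linearly independent. So the standard modules are exactly the non-zero objects of $\mathcal F(\Delta)$ that are not an extension of two non-zero objects of $\mathcal F(\Delta)$. By (i), the quasi-hereditary structure and the module $T$ therefore determine each other.

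\begin{defn}
A quasi-hereditary algebra $A$ is \emphbf{Ringel self-dual} if some equivalence $\modu R\to\modu A$ sends standard modules to standard modules.
\end{defn}

The following reformulation is standard. We include the short argument.

\begin{lem}\label{root}
For a quasi-hereditary algebra $A$ the following are equivalent:
\begin{enumerate}[(1)]
\item $A$ is Ringel self-dual.
\item Some autoequivalence $F$ of $\Db(A)$ satisfies $F(\add A)=\add T$ and $F(\add T)=\add DA$.
\end{enumerate}
In this case, $\nu^{-1}F^2$ preserves $\add A$.
\end{lem}

\begin{proof}
The equivalence $\Phi=\RHom_A(T,-)\colon\Db(A)\to\Db(R)$ sends $\add T$ to $\add R$ and $\add DA$ to $\add T_R$. An equivalence $E$ as in the definition sends $\add R$ to $\add A$ and $\add T_R$ to $\add T$. Hence $F=(E\Phi)^{-1}$ satisfies (2).

Conversely, if (2) holds, $\Phi F$ sends $\add A$ to $\add R$. It therefore restricts to an equivalence $\modu A\to\modu R$. This equivalence sends $\add T$ to $\add T_R$, so it matches the standard modules. The last claim follows from $\nu A\cong DA$.
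\end{proof}

Call a class $\mathcal C$ of objects in $\Db(A)$ \emphbf{bounded} if there is an $N$ such that $\Hom(A,X[i])=0$ for all $X\in\mathcal C$ and $|i|>N$.

\begin{prop}\label{parity}
Let $A$ be quasi-hereditary, and let $\mathcal C$ be a bounded class in $\Db(A)$ containing a non-zero object. Assume that every autoequivalence sends $\mathcal C$ to a shift of $\mathcal C$, and that $\nu\mathcal C=\mathcal C[d]$ with $d$ odd. Then $A$ is not Ringel self-dual.
\end{prop}

\begin{proof}
Suppose that $F$ is as in Lemma \ref{root}, with $F\mathcal C=\mathcal C[b]$. Put $G=\nu^{-1}F^2$ and choose $0\neq X\in\mathcal C$. Since $G$ preserves $\add A$, all the complexes $G^tX$ have non-zero cohomology in the same degrees as $X$. But $G^tX\in\mathcal C[t(2b-d)]$ and $2b-d\neq0$. For large $t$ this contradicts boundedness.
\end{proof}

For Dynkin type we recall some facts from \cite{Gab80,Hap88}. Let $\Gamma\neq A_1$ be a simply laced Dynkin diagram with Coxeter number $h$, and colour its vertices by $\ZZ/2$ so that neighbours have different colours. For every orientation $Q$ of $\Gamma$, the Auslander--Reiten quiver of $\Db(\Bbbk Q)$ is $\ZZ\Gamma$. Its vertices are the pairs $(v,p)$ with $p\in\ZZ$ congruent to the colour of $v$. There is an arrow $(v,p)\to(w,p+1)$ for each neighbour $w$ of $v$. Moreover,
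\[
\tau(v,p)=(v,p-2),\qquad \nu(v,p)=(v^*,p+h-2).
\]
Here $*$ is the non-trivial involution of $\Gamma$ in types $A_n$, $D_{2m+1}$ and $E_6$, and the identity otherwise.

Any autoequivalence acts on $\ZZ\Gamma$ as $(v,p)\mapsto(gv,p+d)$, for an automorphism $g$ of $\Gamma$ and an integer $d$. If $\Gamma\neq A_{2j}$, then $g$ fixes a vertex, so $d$ is even. In that case all pairs $(g,d)$ with $d$ even occur: combine a power of $\tau$ with the automorphism that $g$ induces on the path algebra of a bipartite orientation.

An algebra is \emphbf{piecewise hereditary} if it is derived equivalent to a hereditary abelian category. By \cite{HR98,Hap01}, a connected piecewise hereditary algebra is derived equivalent either to a hereditary algebra or to the category $\coh\mathbb X$ of coherent sheaves on a weighted projective line. The main result of this section covers the first question of Cruz.

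\begin{thm}\label{piecewise}
Let $A$ be a connected piecewise hereditary algebra with a Ringel self-dual quasi-hereditary structure. Then $A$ is derived equivalent to
\begin{enumerate}[(i)]
\item a path algebra of type $A_{4r+1}$, $D_{2m}$, $E_7$ or $E_8$, or
\item a weighted projective line of tubular type.
\end{enumerate}
In particular, a connected representation-infinite hereditary algebra has no Ringel self-dual quasi-hereditary structure.
\end{thm}

\begin{proof}
First assume that $\Db(A)\simeq\Db(H)$ with $H$ hereditary and representation-infinite. Let $\mathcal C$ be the Auslander--Reiten component containing the indecomposable projective $H$-modules. It consists of the preprojective modules and the objects $M[-1]$ with $M$ preinjective. As $H$ is hereditary and $A$ corresponds to a bounded complex, $\mathcal C$ is bounded. Every other component is a shift of $\mathcal C$ or a shift of a regular component \cite[I.5]{Hap88}. Regular components are tubes or of type $\ZZ A_\infty$ \cite[VIII.4]{ARS95}. So the shifts of $\mathcal C$ are the only components with finitely many $\tau$-orbits, and they are permuted by every autoequivalence. Since $\nu\mathcal C=\mathcal C[1]$, Proposition \ref{parity} excludes this case.

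Next assume that $\Db(A)\simeq\Db(\coh\mathbb X)$ with $\mathbb X$ not tubular. By \cite{LM00}, every autoequivalence sends $\coh\mathbb X$ to a shift of itself. The class $\coh\mathbb X$ is bounded, and $\nu$ shifts it by $1$. So this case is excluded as well.

It remains to treat Dynkin type $\Gamma\neq A_1$. Let $F$ be as in Lemma \ref{root}, acting through the pair $(g,d)$. The functor $\nu^{-1}F^2$ raises the second coordinate by $2d-(h-2)$ and permutes a finite non-empty set of vertices. Hence $2d=h-2$. In type $A_{2j}$ this is impossible, because $h$ is odd. In all other types $d$ is even, so $h\equiv2\pmod4$. The Coxeter numbers of $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ are $n+1$, $2n-2$, $12$, $18$, $30$, which gives the list in (i).
\end{proof}

\begin{ex}
Let $B$ be the path algebra of any finite acyclic quiver. It has one quasi-hereditary structure with projective standard modules and $T=B$, and another with simple standard modules and $T=DB$. The two are Ringel dual to each other.
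\begin{enumerate}[(i)]
\item Give the two factors of $B\times B$ these two structures. The result is hereditary and Ringel self-dual, so connectedness is needed in Theorem \ref{piecewise}.
\item The algebra $B\otimes_\Bbbk B$ is quasi-hereditary with standard modules $P(i)\otimes L(j)$ and costandard modules $L(i)\otimes I(j)$. Hence $T=B\otimes DB$. The autoequivalence given by $X\otimes Y\mapsto Y\otimes\nu X$ satisfies condition (2) of Lemma \ref{root}. For $B$ of linearly oriented type $A_3$, the algebra $B\otimes_\Bbbk B$ is derived equivalent to the tubular weighted projective line of type $(2,4,4)$, see \cite{KLM13}. So case (ii) of Theorem \ref{piecewise} does occur.
\end{enumerate}
\end{ex}

\begin{rmk}
Outside the hereditary case, Theorem \ref{piecewise} gives only a necessary condition. We do not decide here whether each of the listed derived equivalence classes contains a Ringel self-dual algebra.
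\end{rmk}

\section{Self-dual orientations of Dynkin diagrams}

We now determine which orientations of the diagrams in Theorem \ref{piecewise}(i) are Ringel self-dual. The first task is to recognise characteristic tilting modules.

\begin{defn}
A square matrix $M$ is \emphbf{triangular} if independent permutations of its rows and columns make it lower triangular with non-zero diagonal entries. A \emphbf{matching} of $M$ is a bijection $\mu$ from rows to columns with $M_{u,\mu(u)}\neq0$ for all $u$.
\end{defn}

A triangular matrix has exactly one matching, and it has a row with exactly one non-zero entry. For related descriptions of quasi-hereditary structures by tilting modules, see \cite{FKR22,Tsu26}.

\begin{lem}\label{triangular}
A basic tilting module $T=\bigoplus_vT_v$ over a path algebra $\Bbbk Q$ is the characteristic tilting module for some order if and only if the matrix $([T_v:L(u)])_{u,v}$ is triangular.
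\end{lem}

\begin{proof}
Necessity is Theorem \ref{ringel}(ii). If the matrix is triangular, number the vertices and the summands so that $T_i$ has $L(i)$, but no $L(j)$ with $j>i$, as a composition factor. By \cite{DR89}, $\Bbbk Q$ is quasi-hereditary for this order. Let $\bigoplus_iT(i)$ be the characteristic tilting module, and assume inductively that $T_j\cong T(j)$ for $j<i$.

Over the path algebra of the full subquiver on $\{1,\dots,i\}$, the module $T_1\oplus\dots\oplus T_{i-1}$ is an almost complete tilting module, and both $T_i$ and $T(i)$ are complements to it. It is not sincere, so it has only one indecomposable complement \cite{HU89}. Hence $T_i\cong T(i)$.
\end{proof}

From now on, $\Gamma\neq A_1$ has Coxeter number $h=4r+2$, and $Q$ is an orientation of $\Gamma$. In types $A_{4r+1}$ and $D_{2r+2}$ the vertices are labelled as follows:
\begin{align*}
A_{4r+1}&\colon\quad 1-2-\dots-2r-s-(2r)'-\dots-2'-1',\\
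D_{2r+2}&\colon\quad 1-2-\dots-2r,\quad\text{with leaves $s$ and $s'$ attached to $2r$.}
\end{align*}
The indecomposable projective modules form a slice $\Sigma=\{(v,p_v)\}$ in $\ZZ\Gamma$. The heights $p_v$ of neighbouring vertices differ by $1$. A path in $\Gamma$ is linearly oriented in $Q$ precisely when the height is monotone along it. The indecomposable modules are the vertices $(v,p)$ with $p_v\leq p\leq p_{v^*}+4r$.

Put $c_{uv}(t)=\dim\Hom((u,p),(v,p+t))$, with value $0$ if $t$ has the wrong parity. These numbers are computed by knitting \cite{Gab80}: $c_{uv}(-1)=0$, $c_{uv}(0)=\delta_{uv}$, and
\begin{equation}\label{knit}
c_{uv}(t+1)+c_{uv}(t-1)=\sum_{w\text{ adjacent to }v}c_{uw}(t)\qquad(0\leq t<4r).
\end{equation}
Thus the matrix $c(t)$ is a polynomial in the adjacency matrix of $\Gamma$. In particular, it is symmetric.

\begin{lem}\label{reduction}
The characteristic tilting modules of the Ringel self-dual structures on $\Bbbk Q$ are exactly the objects
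\[
T_g=\bigoplus_v\,(gv,\,p_v+2r)
\]
for which the following conditions hold:
\begin{enumerate}[(1)]
\item $g$ is an automorphism of $\Gamma$ with $g^2=1$, and $p_{v^*}=p_v$ for all $v$.
\item The matrix $M$ with entries $M_{uv}=c_{u,gv}(2r+p_v-p_u)$ is triangular.
\end{enumerate}
\end{lem}

\begin{proof}
By the proof of Theorem \ref{piecewise}, a functor $F$ as in Lemma \ref{root} acts through a pair $(g,2r)$. The condition $F^2\Sigma=\nu\Sigma$ says that $p_{g^2v}=p_{v^*}$ for all $v$. If $g^2\neq1$, then $\Gamma=D_4$ and $g$ has order three. In that case $g$ preserves the heights, and we may replace it by the identity. So (1) holds. As $M_{uv}$ is the multiplicity of $L(u)$ in the summand of $T_g$ with index $v$, Lemma \ref{triangular} gives (2).

Conversely, assume (1) and (2), and let $F$ act through $(g,2r)$. We have $|p_{gv}-p_v|\leq2\leq2r$ for all $v$, so $T_g=F(\Bbbk Q)$ is a module, and hence a tilting module. It is characteristic by Lemma \ref{triangular}. By (1), $F^2\Sigma=\nu\Sigma$, so Lemma \ref{root} applies.
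\end{proof}

The exceptional types can be dealt with at once.

\begin{prop}\label{typeE}
No orientation of $E_7$ or $E_8$ has a Ringel self-dual structure.
\end{prop}

\begin{proof}
Here $g=1$, and $r=4$ or $r=7$. Label $E_n$ as a path $1-2-\dots-(n-1)$ with $n$ attached to the branch vertex $n-3$. Knitting gives $c_{u1}(t)=c_{u1}(4r-t)$, and for $t\leq 2r$ this number is non-zero exactly for the following values of $t$.
\[
\begin{array}{c|l|l}
u&E_7&E_8\\\hline
1&0,\,8&0,\,10\\
2&1,\,7&1,\,9,\,11\\
3&2,\,6,\,8&2,\,8,\,10,\,12\\
4&3,\,5,\,7&3,\,7,\,9,\,11,\,13\\
5&4,\,6&4,\,6,\,8,\,10,\,12,\,14\\
6&5&5,\,7,\,11,\,13\\
7&4,\,8&6,\,12\\
8&&5,\,9,\,13
\end{array}
\]
For $v\leq n-3$ and $v-1\leq t\leq 4r-v+1$, induction on $v$ using \eqref{knit} shows
\[
c_{uv}(t)=c_{u1}(t-v+1)+c_{u1}(t-v+3)+\dots+c_{u1}(t+v-1).
\]
The entry $M_{uv}$ is the value at a $t$ for which $|t-2r|$ is at most the distance from $u$ to $v$, and has the same parity as that distance. For $v=n-4$ and $v=n-3$, the table shows that each such sum is positive. So every row of $M$ has at least two non-zero entries, and $M$ is not triangular.
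\end{proof}

For types $A$ and $D$ we need the entries of $M$ in closed form. For $1\leq u,v\leq 2r+1$, let $a_{uv}(t)=1$ if $|u-v|\leq t\leq u+v-2$ and $t\equiv u-v\pmod 2$, and let $a_{uv}(t)=0$ otherwise. The following formulas, in which $u,v\leq 2r$, are checked by substitution into \eqref{knit}.
\begin{itemize}
\item In type $A_{4r+1}$, the numbers $c_{uv}(t)$ are invariant under the reflection of $\Gamma$, and
\[
c_{uv}(t)=a_{uv}(t),\quad c_{uv'}(t)=a_{uv}(4r-t),\quad c_{us}=a_{u,2r+1},\quad c_{ss}=a_{2r+1,2r+1}.
\]
\item In type $D_{2r+2}$,
\[
c_{uv}(t)=a_{uv}(t)+a_{uv}(4r-t),\qquad c_{us}=c_{us'}=a_{u,2r+1}.
\]
Furthermore, $c_{ss}=c_{s's'}$ is the indicator function of $\{0,4,\dots,4r\}$, and $c_{ss'}$ is that of $\{2,6,\dots,4r-2\}$.
\end{itemize}

Assume condition (1) of Lemma \ref{reduction}. In type $A$ the heights are symmetric, so we may take $g=1$. In type $D$, either $g=1$ or $g$ exchanges $s$ and $s'$; for $D_4$ we choose the labelling so that this is true. Put $b_{uv}=a_{uv}(2r+p_v-p_u)$. Then, for $u,v\leq2r$,
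\begin{equation}\label{entries}
\begin{aligned}
&M_{uv}=M_{u'v'}=b_{uv},\quad M_{uv'}=M_{u'v}=b_{vu}&&\text{in type }A,\\
&M_{uv}=b_{uv}+b_{vu}&&\text{in type }D.
\end{aligned}
\end{equation}
In type $A$ we have $M_{ss}=1$. In type $D$, let $M_0$ be the submatrix with rows and columns $s,s'$. If $p_s=p_{s'}$, then $M_0$ is a permutation matrix and $T_g$ does not depend on $g$. If $p_s\neq p_{s'}$, then $M_0=0$ for one of the two choices of $g$, namely for $g=1$ exactly when $r$ is odd. For the other choice all entries of $M_0$ equal $1$.

\begin{lem}\label{shape}
Let $U=\{1,\dots,r\}$ and $W=\{r+1,\dots,2r\}$. Let $z=s$ in type $A$, and $z\in\{s,s'\}$ in type $D$.
\begin{enumerate}[(i)]
\item We have $b_{uv}=0$ for $u,v\in U$, and $b_{uv}=1$ for $u,v\in W$.
\item For $u\leq2r$, the entry $M_{uz}=M_{zu}$ is $1$ if $|p_z-p_u|\leq u-1$, and $0$ otherwise. It is $1$ for all $u\in W$. It is $0$ for all $u\in U$ if and only if the path from $r$ to $z$ is linearly oriented.
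\item Suppose that the height decreases along the path from $r$ to $2r$. Then $W$ can be enumerated as $w_1,\dots,w_r$ in such a way that, for $u\in U$, we have $b_{w_j,u}=0$, while $b_{u,w_j}=1$ if and only if $j\leq u$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $t=2r+p_v-p_u$, so that $|t-2r|\leq|u-v|$. If $u,v\in U$, then $t\geq2r-|u-v|>u+v-2$. If $u,v\in W$, then $|u-v|\leq2r-|u-v|\leq t\leq2r+|u-v|\leq u+v-2$.

(ii) The first claim is the definition of $a_{u,2r+1}$. For $u\in W$ we have $|p_z-p_u|\leq2r+1-u\leq u-1$. If the path from $r$ to $z$ is not linearly oriented, then $|p_z-p_r|\leq r-1$, so $M_{rz}=1$. If it is, then $|p_z-p_u|\geq(r+1)-(r-u)>u-1$ for all $u\in U$.

(iii) For $u\in U$ put $e_u=p_r-p_u$. Then $|e_u|\leq r-u$ and $e_u\equiv r-u\pmod2$. Let $v\in W$, so that $p_v=p_r-(v-r)$. Since $2r+p_u-p_v=r+v-e_u\geq u+v$, we get $b_{vu}=0$. Since $2r+p_v-p_u=3r-v+e_u$, we get $b_{uv}=1$ if and only if
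\[
3r+e_u-u+2\leq2v\leq3r+e_u+u.
\]
These inequalities define a subset $J_u\subseteq W$ with $u$ elements. From $e_{u+1}=e_u\pm1$ it follows that $J_u\subset J_{u+1}$. Let $w_u$ be the element of $J_u\setminus J_{u-1}$, where $J_0=\emptyset$.
\end{proof}

Everything is now in place for the classification.

\begin{thm}\label{main}
Let $Q$ be a finite connected acyclic quiver. Then $\Bbbk Q$ has a Ringel self-dual quasi-hereditary structure if and only if $Q$ is a single vertex or, for a suitable labelling as above, one of the following holds.
\begin{itemize}
\item[(A)] $Q$ has type $A_{4r+1}$ with $r\geq1$, it is invariant under the reflection of the diagram, and the path from $r$ to $s$ is linearly oriented.
\item[(D1)] $Q$ has type $D_{2r+2}$ with $r\geq1$, and the paths from $r$ to $s$ and from $r$ to $s'$ are both linearly oriented.
\item[(D2)] $Q$ has type $D_{2r+2}$ with $r\geq2$, the path from $r-1$ to $s$ is linearly oriented, and the path from $r$ to $s'$ is not.
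\end{itemize}
In each case the Ringel self-dual structure is unique.

In particular, for $m\geq3$ exactly $2^m$ orientations of $D_{2m}$ admit such a structure, and they fall into $3\cdot2^{m-2}$ isomorphism classes. For $D_4$ there are six such orientations, in two isomorphism classes.
\end{thm}

\begin{proof}
The case of a single vertex is clear. By Theorem \ref{piecewise}, Proposition \ref{typeE} and Lemma \ref{reduction}, it remains to decide when $M$ is triangular in types $A_{4r+1}$ and $D_{2r+2}$. Replacing the heights by their negatives transposes $M$. So whenever the path from $r$ to $2r$ is linearly oriented, we may assume that the height decreases along it, and use the enumeration of Lemma \ref{shape}(iii).

\smallskip
\emph{Type $A$.} Condition (1) of Lemma \ref{reduction} says that $Q$ is invariant under the reflection, and then so is $M$. Put $U^+=U\cup U'$ and $X=W\cup W'\cup\{s\}$. By \eqref{entries} and Lemma \ref{shape}, $M$ vanishes on $U^+\times U^+$ and is positive on $X\times X$.

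Suppose that $M$ is triangular. Its unique matching $\mu$ commutes with the reflection. It sends $U^+$ onto $2r$ of the $2r+1$ columns in $X$. The remaining column is fixed by the reflection, so it is $s$. The same argument applies to rows, whence $\mu(s)=s$. If $M_{us}\neq0$ for some $u\in U$, then $u\mapsto s$, $s\mapsto\mu(u)$ would give a second matching. So (A) holds by Lemma \ref{shape}(ii).

Conversely, if (A) holds, then \eqref{entries} and Lemma \ref{shape} show that $M$ is lower triangular with non-zero diagonal for the ordering
\[
\begin{array}{lccccc}
\text{rows:}&1,\dots,r,&1',\dots,r',&s,&w_r,\dots,w_1,&w_r',\dots,w_1',\\
\text{columns:}&w_1,\dots,w_r,&w_1',\dots,w_r',&s,&r',\dots,1',&r,\dots,1.
\end{array}
\]

\emph{Type $D$, necessity.} Now $M$ is symmetric. Put $X=W\cup\{s,s'\}$. The matrix $M$ vanishes on $U\times U$, and on $X\times X$ it is positive outside $M_0$. Suppose that $M$ is triangular. By symmetry its unique matching $\mu$ is an involution, and $\mu(U)\subseteq X$. The set $Y=X\setminus\mu(U)$ has two elements and is stable under $\mu$. The restriction of $M$ to $Y\times Y$ has only one matching, so $Y\not\subseteq W$. After exchanging the labels $s$ and $s'$ if necessary, there are two possibilities:
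\begin{enumerate}[(a)]
\item $Y=\{s,s'\}$;
\item $Y=\{s,w\}$ with $w\in W$.
\end{enumerate}
In case (b) the entries $M_{sw}$ and $M_{ww}$ are positive, which forces $\mu(s)=w$ and $M_{ss}=0$.

Let $z\in Y\cap\{s,s'\}$ and $u\in U$. In case (a) we have $\mu(u)\in W$, and in case (b) we have $\mu(z)\in W$. Either way, $M_{\mu(z),\mu(u)}\neq0$. If $M_{uz}\neq0$, then $u\mapsto z$, $\mu(z)\mapsto\mu(u)$ would give a second matching. Hence the path from $r$ to $z$ is linearly oriented, by Lemma \ref{shape}(ii). In case (a), this is (D1).

In case (b), the vertex $s'$ is matched with an element of $U$, so the path from $r$ to $s'$ is not linearly oriented. Thus $p_s\neq p_{s'}$, and $M_{ss}=0$ implies $M_0=0$. If $r=1$, then (D1) holds after exchanging the labels $1$ and $s$. Let $r\geq2$. We have $p_{s'}=p_r-r+1$, so for $u\in U$
\[
p_u-p_{s'}=r-1-e_u\geq u-1,
\]
where $e_u=p_r-p_u$. Therefore
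\begin{equation}\label{lastcolumn}
M_{us'}\neq0\iff\text{the height increases along the path from $u$ to $r$.}
\end{equation}
If $p_{r-1}<p_r$, then $M$ has the two matchings
\[
\begin{array}{llll}
j\leftrightarrow w_j\ \ (j\leq r-2),&r-1\leftrightarrow w_{r-1},&r\leftrightarrow s',&w_r\leftrightarrow s,\\
j\leftrightarrow w_j\ \ (j\leq r-2),&r-1\leftrightarrow s',&r\leftrightarrow w_r,&w_{r-1}\leftrightarrow s.
\end{array}
\]
Consequently $p_{r-1}>p_r$, which is (D2).

\smallskip
\emph{Type $D$, sufficiency.} If (D1) holds, then $M_0$ is a permutation matrix, with matching $\mu_0$ say. By Lemma \ref{shape}, $M$ is lower triangular with non-zero diagonal for the ordering
\[
\begin{array}{lcccc}
\text{rows:}&1,\dots,r,&s,&s',&w_r,\dots,w_1,\\
\text{columns:}&w_1,\dots,w_r,&\mu_0(s),&\mu_0(s'),&r,\dots,1.
\end{array}
\]
If (D2) holds, choose $g$ so that $M_0=0$. By \eqref{lastcolumn}, the only $u\in U$ with $M_{us'}\neq0$ is $u=r$. Together with Lemma \ref{shape}, this shows that $M$ is lower triangular with non-zero diagonal for the ordering
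\[
\begin{array}{lcccccc}
\text{rows:}&1,\dots,r-1,&s,&r,&s',&w_r,&w_{r-1},\dots,w_1,\\
\text{columns:}&w_1,\dots,w_{r-1},&w_r,&s',&r,&s,&r-1,\dots,1.
\end{array}
\]

\emph{Uniqueness.} In type $A$ and in case (a) we have $T_g=\tau^{-r}\Bbbk Q$. In case (b), the condition $M_0=0$ determines $g$. For $D_4$ it gives $g=1$, so the outcome does not depend on the labelling. Thus the characteristic tilting module, and with it the quasi-hereditary structure, is determined by $Q$.

\smallskip
\emph{Counting.} Let $m=r+1\geq3$. In (D1), we choose the direction of the linearly oriented part and orient the first $r-1$ edges freely. This gives $2^r$ orientations, all invariant under the exchange of $s$ and $s'$. In (D2), we choose which leaf is $s$ and the direction of the linearly oriented part, and orient the first $r-2$ edges freely. This gives another $2^r$ orientations, which are isomorphic in pairs. In total there are $2^{r+1}=2^m$ orientations and $2^r+2^{r-1}=3\cdot2^{m-2}$ isomorphism classes.

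For $D_4$, condition (D1) holds for some labelling exactly when the branch vertex is neither a sink nor a source. There are six such orientations, forming two isomorphism classes.
\end{proof}

We close with the smallest instance of each of the two families in type $D$. An indecomposable module is denoted by its composition factors, with exponents for multiplicities.

\begin{ex}
\begin{enumerate}[(i)]
\item The quiver with arrows $1\to2$, $2\to s$ and $2\to s'$ satisfies (D1). The characteristic tilting module is $\tau^{-1}\Bbbk Q$, with summands
\[
(2),\quad(2,s),\quad(2,s'),\quad(1,2^2,s,s').
\]
The Ringel self-dual structure is given by the order $2<s<s'<1$.
\item The quiver $1\to2\to3\to4\to s$ with an additional arrow $s'\to4$ satisfies (D2). Here $r=2$, so $g$ exchanges $s$ and $s'$, and the characteristic tilting module is not a $\tau$-shift of $\Bbbk Q$. Its summands are
\[
(3),\quad(3,4),\quad(3,4,s'),\quad(2,3,4),\quad(2,3^2,4^2,s,s'),\quad(1,2,3^2,4^2,s,s').
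\]
The Ringel self-dual structure is given by the order $3<4<s'<2<s<1$.
\end{enumerate}
\end{ex}

\begin{thebibliography}{BCKK26}

\bibitem[ARS95]{ARS95}
M.~Auslander, I.~Reiten and S.~O.~Smal{\o}, \emph{Representation theory of Artin algebras}, Cambridge Stud. Adv. Math. 36, Cambridge University Press, 1995.

\bibitem[BCKK26]{BCKK26}
T.~Brzezi\'nski, T.~Conde, S.~Koenig and J.~K\"ulshammer, \emph{Comparing self-dual corings, Frobenius corings and Ringel self-duality}, arXiv:2608.03299.

\bibitem[Cru26]{Cru26}
T.~Cruz, \emph{Ringel self-duality of hereditary algebras via Auslander--Reiten theory}, arXiv:2609.29942.

\bibitem[DR89]{DR89}
V.~Dlab and C.~M.~Ringel, \emph{Quasi-hereditary algebras}, Illinois J. Math. 33 (1989), 280--291.

\bibitem[Don93]{Don93}
S.~Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. 212 (1993), 39--60.

\bibitem[FKR22]{FKR22}
M.~Flores, Y.~Kimura and B.~Rognerud, \emph{Combinatorics of quasi-hereditary structures}, J. Combin. Theory Ser. A 187 (2022), 105559.

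\bibitem[Gab80]{Gab80}
P.~Gabriel, \emph{Auslander--Reiten sequences and representation-finite algebras}, in: Representation theory I, Lecture Notes in Math. 831, Springer, 1980, 1--71.

\bibitem[Hap88]{Hap88}
D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[Hap01]{Hap01}
D.~Happel, \emph{A characterization of hereditary categories with tilting object}, Invent. Math. 144 (2001), 381--398.

\bibitem[HR98]{HR98}
D.~Happel and I.~Reiten, \emph{Directing objects in hereditary categories}, Contemp. Math. 229 (1998), 169--179.

\bibitem[HU89]{HU89}
D.~Happel and L.~Unger, \emph{Almost complete tilting modules}, Proc. Amer. Math. Soc. 107 (1989), 603--610.

\bibitem[Kra13]{Kra13}
H.~Krause, \emph{Koszul, Ringel and Serre duality for strict polynomial functors}, Compos. Math. 149 (2013), 996--1018.

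\bibitem[KLM13]{KLM13}
D.~Kussin, H.~Lenzing and H.~Meltzer, \emph{Triangle singularities, ADE-chains, and weighted projective lines}, Adv. Math. 237 (2013), 194--251.

\bibitem[LM00]{LM00}
H.~Lenzing and H.~Meltzer, \emph{The automorphism group of the derived category for a weighted projective line}, Comm. Algebra 28 (2000), 1685--1700.

\bibitem[MS08]{MS08}
V.~Mazorchuk and C.~Stroppel, \emph{Projective-injective modules, Serre functors and symmetric algebras}, J. Reine Angew. Math. 616 (2008), 131--165.

\bibitem[Rin91]{Rin91}
C.~M.~Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. 208 (1991), 209--223.

\bibitem[Soe98]{Soe98}
W.~Soergel, \emph{Character formulas for tilting modules over Kac--Moody algebras}, Represent. Theory 2 (1998), 432--448.

\bibitem[Tsu26]{Tsu26}
M.~Tsukamoto, \emph{Standardly stratified structures from tilting modules}, arXiv:2610.39805.

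\end{thebibliography}

\end{document}
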